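\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cM}{\mathcal M}
\begin{document}

\title[Non-radial self-similar blowup]{Non-radial self-similar blowup and central configurations for a chemotaxis system with critical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In space dimension $d\ge3$, the Patlak-Keller-Segel system with mass-critical porous medium diffusion has radially non-increasing self-similar blowing-up solutions, whose masses fill a bounded interval above the critical mass $M_c$. We remove the symmetry assumption. Each connected component of a finite mass profile carries a mass larger than $M_c$, and the resulting bound on the number of components is attained for every large mass. In particular, any number of aggregates can collapse and collide at one point. For masses slightly above $NM_c$, we classify all profiles with $N$ components in terms of the central configurations of the $N$-body problem. We also construct connected non-radial profiles of every large mass, such as solid tori, and give a sharp criterion for radial symmetry.
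\end{abstract}

\maketitle

\section{Introduction}

In the plane, the parabolic-elliptic Patlak-Keller-Segel (PKS) system
$$
\partial_t\rho={\rm div}(\nabla\rho-\rho\nabla c)\,,\qquad -\Delta c=\rho\,,
$$
describes cells of density $\rho$ which diffuse and follow the gradient of a chemical $c$ that they secrete \cite{KS70,P53}. The mass $8\pi$ separates global existence from finite time blowup \cite{BDP06}, and the basic singularity is a shrinking steady state of mass $8\pi$ \cite{HV96}. Seki, Sugiyama and Vel\'azquez \cite{SSV13} predicted that several such aggregates may merge at the blowup time. A collision of two of them was constructed by Collot, Ghoul, Masmoudi and Nguyen \cite{CGMN}.

In dimension $d\ge3$, the mass plays the same role for the system
\begin{equation}\label{pks}
\partial_t\rho={\rm div}\left(\nabla\rho^m-\rho\nabla(E\star\rho)\right)\,,\qquad m=2-\frac2d\,,\qquad E(x)=\frac{|x|^{2-d}}{(d-2)\sigma_d}\,,
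\end{equation}
where $\sigma_d=|\mathbb S^{d-1}|$. Blanchet, Carrillo and Lauren\c cot \cite{BCL09} identified a critical mass $M_c$ up to which solutions are global, and Bedrossian and Kim \cite{BK13} showed that radial solutions of larger mass blow up. Unlike the planar system, \eqref{pks} has self-similar singularities of finite mass,
\begin{equation}\label{ansatz}
\rho(t,x)=\frac1{s(t)^d}\,\Phi\Big(\frac x{s(t)}\Big)\,,\qquad s(t)=[d(T-t)]^{1/d}\,.
\end{equation}
They were constructed by Blanchet and Lauren\c cot \cite{BL12}, who found that the masses of radially non-increasing $\Phi$ fill a bounded interval $(M_c,M_2]$. These authors asked what the threshold $M_2$ means and, within the radial class, whether $\{\Phi>0\}$ can be disconnected. As far as we know, no non-radial $\Phi$ has been found since. By contrast, steady states of \eqref{pks} and its spreading self-similar solutions are always radial \cite{CHVY19}.

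We study \eqref{ansatz} in the class of \cite{BL12}, with the symmetry requirement dropped. A \emph{profile} is a non-negative function $\Phi\in L^1(\RR^d)$, $\Phi\not\equiv0$, such that $\Phi^{m-1}\in W^{1,\infty}(\RR^d)$ and
\begin{equation}\label{prof}
{\rm div}\left(\nabla\Phi^m-\Phi\nabla(E\star\Phi)-y\,\Phi\right)=0\quad\mbox{in }\mathcal D'(\RR^d)\,.
\end{equation}
Then \eqref{ansatz} solves \eqref{pks} and converges to $M\delta_0$ as $t\to T$, where $M=\|\Phi\|_1$. The \emph{components} of $\Phi$ are the connected components of $\{\Phi>0\}$.

\begin{theorem}[Collapse of $N$ aggregates]\label{th:N}
\hfill
\begin{itemize}
\item[(i)] Every profile is compactly supported, and each of its components carries a mass larger than $M_c$. Hence a profile of mass $M$ has at most $\lceil M/M_c\rceil-1$ components.
\item[(ii)] There is $\delta_*>0$, depending only on $d$, with the following property. For all $N\ge2$ and $M\in(NM_c,N(M_c+\delta_*)]$, there is a profile of mass $M$ with exactly $N$ components, centred at the vertices of a regular $N$-gon.
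\end{itemize}
In particular, the bound in {\rm(i)} is attained for every sufficiently large $M$.
\end{theorem}

Symmetry and the upper bound on the mass also fail for connected profiles.

\begin{theorem}[Connected non-radial profiles]\label{th:tube}
Let $G$ be a closed subgroup of $O(d)$. Let $e$ be a unit vector whose orbit $\Sigma=Ge$ is connected, with $1\le\dim\Sigma\le d-2$. Assume that the multiples of $e$ are the only vectors normal to $\Sigma$ at $e$ which are fixed by the stabiliser of $e$. Then, for every sufficiently large $M$, there is a $G$-invariant profile of mass $M$ whose positivity set is a thin tubular neighbourhood of a dilate of $\Sigma$.
\end{theorem}

This applies to $\Sigma=\mathbb S^k\times\{0\}$ with $G=O(k+1)\times O(d-k-1)$ and $1\le k\le d-2$, so that there are solid tori when $d=3$. It also applies to the Clifford torus when $d=4$ and to the Veronese surface when $d=5$.

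We next describe \emph{all} profiles with $N$ components and mass close to $NM_c$. On $\mathcal Q=\{\xi\in(\RR^d)^N:\xi_j\ne\xi_k\mbox{ for }j\ne k\}$, define
$$
W(\xi)=\frac12\sum_{j}|\xi_j|^2+M_c\sum_{j<k}E(\xi_j-\xi_k)\,.
$$
The critical points of $W$ are the \emph{central configurations} of $N$ equal masses. They form a compact set $\mathcal C\subset\mathcal Q$ (see the proof of Proposition~\ref{pr:comp}). We fix a bounded, open, $O(d)$-invariant set $\mathcal O$ with $\mathcal C\subset\mathcal O$ and $\overline{\mathcal O}\subset\mathcal Q$. Given $\mathbf M=(M^1,\dots,M^N)$, a \emph{profile of type $\mathbf M$} is a profile with exactly $N$ components, labelled so that the $j$-th one has mass $M^j$.

\begin{theorem}[Classification]\label{th:class}
Let $N\ge1$. There is $\delta>0$ such that, for each $\mathbf M\in(M_c,M_c+\delta)^N$, there is an $O(d)$-invariant function $W_{\mathbf M}\in\mathcal C^2(\mathcal O)$ with the following properties.
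\begin{itemize}
\item[(i)] Sending a profile to the centres of mass of its components is a bijection from the profiles of type $\mathbf M$ onto the critical points of $W_{\mathbf M}$.
\item[(ii)] $\|\nabla W_{\mathbf M}-\nabla W\|_{\mathcal C^1(\mathcal O)}\to0$ as $\mathbf M\to(M_c,\dots,M_c)$.
\end{itemize}
The $j$-th component is star-shaped, and its diameter is comparable to $(M^j-M_c)^{1/d}$.
\end{theorem}

A central configuration is \emph{non-degenerate} if the kernel of $D^2W$ is the tangent space to its $O(d)$-orbit.

\begin{corollary}\label{co:count}
Let $\mathbf M$ be close enough to $(M_c,\dots,M_c)$, with $M^j>M_c$ for all $j$. Count the profiles of type $\mathbf M$ modulo $O(d)$.
\begin{itemize}
\item[(i)] Exactly one profile lies near any given non-degenerate central configuration.
\item[(ii)] There are at least $N!/2$ profiles. There is exactly one if $N\in\{1,2\}$, and there are exactly four if $N=3$.
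\item[(iii)] If $N=d+1$ and the $M^j$ are distinct, one of the profiles is invariant under no isometry but the identity.
\end{itemize}
\end{corollary}

Finally, symmetry does hold when the support is small enough.

\begin{proposition}\label{pr:rigid}
A profile of mass $M$ whose support has diameter $D$ with $\sigma_dD^d<M$ is radially non-increasing. The constant $\sigma_d$ cannot be lowered.
\end{proposition}

The closest earlier constructions concern rotating stellar systems. McCann \cite{Mc06} obtained binary stars. Campos, del Pino and Dolbeault \cite{CPD10} placed Lane-Emden densities near relative equilibria of the $N$-body problem, for exponents other than the mass-critical one, and we borrow this idea from them. Thin self-gravitating rings are also a classical subject \cite{Dy93}. At the critical exponent the mass of a Lane-Emden density does not determine its size, which is fixed here by the mass in excess of $M_c$. The completeness of the list in Theorem~\ref{th:class} and the independence of $\delta_*$ on $N$ both rest on the equality case of a mass bound for subsolutions. The bound itself is due to Elbar, Fern\'andez-Jim\'enez and Santambrogio \cite{EFS}.

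\section{Blowing-up self-similar profiles without symmetry}\label{s:prof}

Set $p=d/(d-2)$, so that $m=(p+1)/p$.

\begin{lemma}\label{le:red}
A function $\Phi$ is a profile if and only if $\Phi(y)=d\,f\big(d^{1/d}(p+1)^{-1/2}y\big)$, where $f\not\equiv0$ is non-negative, continuous, compactly supported, and
\begin{equation}\label{norm}
f^{1/p}-E\star f-\frac{|x|^2}{2d}\quad\mbox{is constant on each component of }\{f>0\}\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:red}]
Equation \eqref{prof} reads ${\rm div}(\Phi\nabla J)=0$ with $J=(p+1)\Phi^{1/p}-E\star\Phi-|y|^2/2$. The function $J+|y|^2/2$ belongs to $W^{1,\infty}(\RR^d)$. Thus $(J+k)_+$ is Lipschitz and compactly supported for each $k>0$. Using it as a test function and letting $k\to\infty$ gives $\Phi\nabla J=0$. So $J$ is locally constant on $\{\Phi>0\}$, and $|y|\le\|\nabla(J+|y|^2/2)\|_\infty$ on that set. The change of scale yields \eqref{norm}. Conversely, \eqref{norm} makes $f^{1/p}$ Lipschitz and gives $\Phi\nabla J=0$.
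\end{proof}

We call such an $f$ a \emph{normalised profile}. We have $\|\Phi\|_1=(p+1)^{d/2}\|f\|_1$. If $f$ satisfies \eqref{norm} with $\omega|x|^2/2$ in place of $|x|^2/2d$, and $\omega>0$, then $\lambda^df(\lambda\,\cdot)$ is a normalised profile of the same mass for $\lambda^d=1/(d\omega)$.

For $2\le n\le d$, let $E_n$ be the fundamental solution of $-\Delta$ in $\RR^n$. Let $w$ be the radial solution to
$$
\Delta w+w_+^p=0\quad\mbox{in }\RR^n\,,\qquad w(0)=1\,.
$$
Classically, $w'<0$ on $(0,\infty)$ and $w$ vanishes at a finite radius $R$. If $n\ge3$, then $w=E_n\star w_+^p-\mu_*$ with $\mu_*>0$. Unless stated otherwise, $n=d$, and we put $\cM_c=\int_{\RR^d}w_+^p$. By \cite[Lemma~3.2 and Proposition~3.5]{BCL09}, $M_c=(p+1)^{d/2}\cM_c$ and
\begin{equation}\label{hls}
\int g\,E\star g\le\frac{2p}{p+1}\Big(\frac{\|g\|_1}{\cM_c}\Big)^{2/d}\int g^m\qquad\mbox{for }0\le g\in L^1\cap L^m\,.
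\end{equation}

By a \emph{subsolution} we mean a non-negative $U\in L^p\cap L^\infty(\RR^d)$, $U\not\equiv0$, with $\nabla U\in L^2$ and $-\Delta U\le U^p$ in $\mathcal D'(\RR^d)$. The inequality in the next lemma is proved in \cite{EFS} by optimal control. We give another proof, based on Talenti's method \cite{Ta76}, which also identifies the equality case.

\begin{lemma}\label{le:sub}
Every subsolution satisfies $\int U^p\ge\cM_c$. Equality holds only if $U=\e^{2-d}w_+((\cdot-a)/\e)$ for some $\e>0$ and $a\in\RR^d$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:sub}]
Let $v=v(r)$ be the symmetric decreasing rearrangement of $U$, and let $I(r)=\int_0^rv(\theta)^p\theta^{d-1}\dd\theta$. For $0<t<t'$, test the inequality with $\min\{(U-t)_+,t'-t\}$. Apply the P\'olya-Szeg\H o inequality on the left and integrate by parts on the right. This gives
$$
\int_{\{t<v<t'\}}|v'|^2r^{d-1}\dd r\le\int_{\{t<v<t'\}}|v'|\,I\dd r\,.
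$$
Taking $t=v(r_2)$ and $t'=v(r_1)$ for arbitrary $r_1<r_2$ in $\{v>0\}$, we obtain
\begin{equation}\label{tal}
-r^{d-1}v'\le I\quad\mbox{a.e.}
\end{equation}
Multiply \eqref{tal} by $\sigma_d\,rv^p$ and integrate. Since $r^dv^p$ is bounded and $v\to0$, there is no boundary term. By Newton's theorem,
$$
\frac d{p+1}\int_{\RR^d}v^{p+1}\le\sigma_d\int_0^\infty r\,v^pI\dd r=\frac{d-2}2\int_{\RR^d}v^p\,E\star v^p\,.
$$
As $d=p(d-2)$, comparison with \eqref{hls} gives $\int U^p=\int v^p\ge\cM_c$.

If $\int U^p=\cM_c$, then \eqref{tal} is an equality a.e.\ on $\{v>0\}$. Hence $v=\e^{2-d}w_+(\cdot/\e)$ for some $\e>0$. For $0<t<v(0)$,
$$
\int|\nabla(U-t)_+|^2\le\int U^p(U-t)_+=\int v^p(v-t)_+=\int|\nabla(v-t)_+|^2\,.
$$
The function $U+\|U\|_\infty^p|z|^2/2d$ is subharmonic and $U\in L^p$. So $U\to0$ at infinity by the mean value inequality, and $(U-t)_+$ has compact support. We now use the Brothers-Ziemer theorem \cite{BZ88}: a compactly supported $0\le\phi\in H^1$ with $\|\nabla\phi\|_2=\|\nabla\phi^*\|_2$ is a translate of its rearrangement $\phi^*$, provided $\nabla\phi^*\ne0$ a.e.\ on $\{0<\phi^*<\sup\phi^*\}$. Thus $(U-t)_+$ is a translate of $(v-t)_+$. Its centre is the maximum point of $U$ and does not depend on $t$.
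\end{proof}

\begin{lemma}\label{le:stab}
Let $(U_i)$ be continuous subsolutions with $U_i\le U_i(0)=1$ and $\int U_i^p\to\cM_c$. Then $U_i^p\to w_+^p$ in $L^1(\RR^d)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:stab}]
We have $\int|\nabla U_i|^2\le\int U_i^{p+1}\le C$. So any subsequence has a further subsequence converging a.e.\ to some $U\le1$, with $\nabla U\in L^2$, $-\Delta U\le U^p$ and $\int U^p\le\cM_c$. The mean of $U_i$ on $B(0,r)$ is at least $1-r^2/2d$, and the same holds for $U$. Hence $U\not\equiv0$, and Lemma~\ref{le:sub} forces $U=w_+$. Convergence a.e.\ and convergence of the integrals give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:N}~{\rm(i)}]
Let $\Omega$ be a component of a normalised profile $f$, and let $u=f^{1/p}\mathbf 1_\Omega$. This function is Lipschitz and $-\Delta u=u^p-1$ in $\Omega$. For $t>0$, the support of $(u-t)_+$ is a compact subset of $\Omega$, so Kato's inequality gives $-\Delta(u-t)_+\le u^p$ in $\RR^d$. Letting $t\to0$, we find that $u$ is a subsolution. Thus $\int_\Omega f\ge\cM_c$. Equality would imply $-\Delta u=u^p$ in $\Omega$, which is false.
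\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:rigid}]
By the proof of Lemma~\ref{le:red}, $\nabla\Phi^m=\Phi\,(\nabla E\star\Phi+y)$. Integration gives $\int y\,\Phi=0$, so that $y=M^{-1}\int(y-y')\Phi(y')\dd y'$. Therefore
\begin{equation}\label{stat}
\nabla\Phi^m=-\Phi\,\nabla\mathcal K\star\Phi
\end{equation}
for any kernel $\mathcal K(z)=k(|z|)$ which equals $-E(z)-|z|^2/2M$ for $|z|\le D$. If $\sigma_dD^d<M$, then $k'>0$ on $(0,D]$. We can therefore choose $k\in\mathcal C^1(0,\infty)$ with $k'>0$, with $k'\le Cr^{1-d}$ on $(0,1]$, and with $k$ and $k'$ bounded on $[1,\infty)$. For such kernels, \cite[Theorem~2.2]{CHVY19} states that every solution $0\le\Phi\in L^1\cap L^\infty$ to \eqref{stat} with $\Phi^m\in H^1_{\rm loc}$ is radially non-increasing about some point. That point is the centre of mass, which is $0$.

For sharpness, the central configurations with $N=2$ satisfy $\sigma_d|\xi_1-\xi_2|^d=2M_c$. Hence $\sigma_dD^d/M\to1$ along the two-component profiles of Corollary~\ref{co:count}, whose proof does not use the present proposition.
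\end{proof}

\section{An auxiliary integral equation}\label{s:aux}

Let $2\le n\le d$, let $B=B(0,2R)\subset\RR^n$, and let $\Gamma$ be a closed subgroup of $O(n)$. We use three spaces:
\begin{itemize}
\item $Y$, the $\Gamma$-invariant functions in $\mathcal C(\overline B)$, extended by zero outside $\overline B$;
\item $X$, the $\Gamma$-invariant functions in $\mathcal C^1(\overline B)$ which vanish at $0$;
\item $F$, the vectors of $\RR^n$ fixed by $\Gamma$.
\end{itemize}
Define $K_0\in\mathcal L(Y,X)$ and $P_0\in\mathcal L(F,X)$ by
$$
K_0g=E_n\star g-(E_n\star g)(0)\,,\qquad(P_0b)(z)=b\cdot z\,.
$$
Then $w=1+K_0(w_+^p)$. Given $K\in\mathcal L(Y,X)$, $P\in\mathcal L(F,X)$ and $h\in X$, we look for $U\in1+X$ and $b\in F$ such that
\begin{equation}\label{aux}
U=1+K(U_+^p)+Pb+h\,,\qquad\int_Bz\,U_+^p\dd z=0\,.
\end{equation}

\begin{lemma}\label{le:ift}
For $(K,P,h)$ near $(K_0,P_0,0)$, problem \eqref{aux} has a unique solution $(U,b)$ near $(w,0)$, and this solution is a $\mathcal C^1$ function of $(K,P,h)$. The set $\{U>0\}$ is a star-shaped domain contained in $B(0,3R/2)$.
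\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:ift}]
Since $p>1$, the map $U\mapsto U_+^p$ is $\mathcal C^1$ from $1+X$ to $Y$. With $V=pw_+^{p-1}$, the linearisation of \eqref{aux} at $(w,0)$ is
$$
(\phi,b)\longmapsto\Big(\phi-K_0(V\phi)-b\cdot z\,,\ \int_Bz\,V\phi\Big)\,.
$$
It is a compact perturbation of the identity of $X\times F$. By the implicit function theorem, it suffices to prove that it is injective.

Let $(\phi,b)$ be in the kernel. Then $\Delta\phi+V\phi=0$ in $B$, and we expand $\phi$ in spherical harmonics of degree $l$.

For $l=0$ we get a regular radial solution vanishing at the origin, hence zero.

For $l=1$ we get $a\cdot\nabla w$ for some $a\in\RR^n$. The constraint reads $0=\int z\,(a\cdot\nabla w_+^p)=-a\int w_+^p$, so $a=0$.

For $l\ge2$, a radial coefficient $\varphi$ of $\phi$ is also that of $E_n\star(V\phi)$, and so extends to $(0,\infty)$. It is $o(r)$ at $0$ and $O(r^{2-n-l})$ at infinity. The function $\psi=-w'>0$ solves the radial equation of degree one, behaves like $r/n$ at $0$, and is a multiple of $r^{1-n}$ for $r>R$. Thus $\chi=\varphi/\psi$ tends to zero at $0$ and at infinity, and
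$$
\chi''+\Big(\frac{n-1}r+\frac{2\psi'}\psi\Big)\chi'=\frac{l(l+n-2)-(n-1)}{r^2}\,\chi\,.
$$
The last coefficient is positive, so $\chi=0$ by the maximum principle. Hence $\phi=0$, and then $b=0$.

Finally, any $U$ close to $w$ in $\mathcal C^1(\overline B)$ is positive for $|z|\le R/2$, negative for $|z|\ge3R/2$, and has $\partial_rU<0$ in between.
\end{proof}

When $n=d$, $\Gamma$ is trivial and $(K,P)=(K_0,P_0)$, we write $U[h]$ for the solution and put $\mathfrak M(h)=\int_BU[h]_+^p$.

\begin{lemma}\label{le:mass}
If $q(z)=\frac12Az\cdot z$ with ${\rm tr}\,A=1$, then
$$
D\mathfrak M(0)q=\gamma:=\frac1{d(d-2)\mu_*}\int|z|^2w_+^p>0\,.
$$
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{le:mass}]
Let $\phi=DU[0]q$, so that $\phi-K_0(V\phi)=b\cdot z+q$ for some $b$, and $D\mathfrak M(0)q=\int V\phi$. Put $\Lambda w=(d-2)w+z\cdot\nabla w$. The function $V\Lambda w={\rm div}(z\,w_+^p)$ is radial and has zero integral. Differentiating $w+\mu_*=E\star w_+^p$ along dilations gives $E\star(V\Lambda w)=\Lambda w+(d-2)\mu_*$. We multiply the equation for $\phi$ by $V\Lambda w$ and integrate, which yields
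$$
-(d-2)\mu_*\int V\phi=\int q\,{\rm div}(z\,w_+^p)=-\int w_+^p\,Az\cdot z=-\frac1d\int|z|^2w_+^p\,.\qedhere
$$
\end{proof}

\section{Proofs of Theorems~\ref{th:N} and~\ref{th:tube}}

The two constructions start in the same way. Let $\Sigma=Ge$ be an orbit of dimension $d-n$, and identify its normal space at $e$ with $\RR^n$. Let $\Gamma$ be the stabiliser of $e$, acting on that space, and assume that $F=\RR e$. Suppose that $L$ is so large that the closed $2R$-neighbourhood of $L\Sigma$ is tubular. Each $g\in Y$ then defines a $G$-invariant function $g^\sharp$ on $\RR^d$, which vanishes off this neighbourhood and satisfies $g^\sharp(Le+z)=g(z)$ for $z\in\overline B$. Set
\begin{align*}
(K_Lg)(z)&=(E\star g^\sharp)(Le+z)-(E\star g^\sharp)(Le)\,,\\
P_L(\beta e)(z)&=\frac\beta{2L}\left(|Le+z|^2-L^2\right)\,.
\end{align*}
Clearly $\|P_L-P_0\|\le C/L$. If $K_L$ is close to $K_0$, Lemma~\ref{le:ift} with $h=0$ gives a solution $(U,\beta e)$. With $\omega=\beta/L$, the function $f=(U_+^p)^\sharp$ then satisfies
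\begin{equation}\label{omega}
f^{1/p}=E\star f+\frac\omega2|x|^2+{\rm const}\quad\mbox{on }\{f>0\}\,.
\end{equation}
If $\omega>0$, a dilate of $f$ with the same mass is a normalised profile. In each case we must therefore estimate $K_L-K_0$, show that $\omega>0$, and find the range of the mass.

\begin{proof}[Proof of Theorem~\ref{th:N}~{\rm(ii)}]
Let $Q$ be the rotation by $2\pi/N$ in the $(x_1,x_2)$-plane, and let $e=e_1$. Let $\Gamma=\{\pm1\}\times O(d-2)$ act on $(x_2;x_3,\dots,x_d)$, and let $G$ be generated by $Q$ and $\Gamma$. Then $n=d$ and $F=\RR e_1$, and $\Gamma$ does not depend on $N$.

The set $L\Sigma$ consists of the points $\xi_j=LQ^je_1$, $0\le j<N$. We use the side length $\ell=2L\sin(\pi/N)\le2L$ as a parameter. Since $|\xi_j-\xi_0|\ge(2\ell/\pi)\min\{j,N-j\}$, we have for $\ell\ge20R$
$$
\|K_L-K_0\|\le C\sum_{j\ne0}|\xi_j-\xi_0|^{1-d}\le C\ell^{1-d}\,,
$$
with $C$ independent of $N$. So there is $\ell_0\ge20R$, independent of $N$, such that $U$ and $f$ are defined for all $\ell\ge\ell_0$. Write $f=\sum_jf_j$, where $f_j$ is supported in $B(\xi_j,2R)$ and has centre of mass $\xi_j$. Let $\cM(N,\ell)=\int f_j$.

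\emph{Sign of $\omega$.} Multiply the gradient of \eqref{omega} by $f_j$ and integrate. The terms $\int f_j\nabla f_j^{1/p}$ and $\int f_j\nabla E\star f_j$ vanish. Taking the scalar product with $\xi_j$ and summing over $j$, we get
$$
\omega NL^2\cM(N,\ell)=\sum_{j<k}\iint\frac{(\xi_j-\xi_k)\cdot(x-x')}{\sigma_d|x-x'|^d}\,f_j(x)f_k(x')\dd x\dd x'>0\,.
$$

\emph{Range of the mass.} For fixed $N$, the function $\ell\mapsto\cM(N,\ell)$ is continuous and tends to $\cM_c$ as $\ell\to\infty$. It exceeds $\cM_c$ by part~(i). It remains to prove that $\inf_N\cM(N,\ell_0)>\cM_c$.

Otherwise, $\cM(N,\ell_0)\to\cM_c$ along a sequence of values of $N$. The corresponding functions $U$ are bounded in $\mathcal C^1(\overline B)$, so we may assume that they converge uniformly to some $U_\infty$. By the proof of part~(i), each $U_+$ is a subsolution, and hence so is $(U_\infty)_+$. Its $p$-th power has mass $\cM_c$ and centre of mass $0$, and $U_\infty(0)=1$. Lemma~\ref{le:sub} gives $(U_\infty)_+=w_+$. Therefore
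$$
h:=U-1-K_0(U_+^p)\longrightarrow0\quad\mbox{uniformly in }B(0,R)\,.
$$
On the other hand, up to an additive constant,
$$
h(z)=\sum_{j\ne0}(E\star f_j)(\xi_0+z)+\frac\omega2|\xi_0+z|^2\,.
$$
The operator $\mathcal D=\partial_1^2+\partial_2^2-2\partial_3^2$ annihilates the quadratic term, and
$$
\mathcal DE(\zeta)=\frac{d\,(\zeta_1^2+\zeta_2^2-2\zeta_3^2)}{\sigma_d|\zeta|^{d+2}}\,.
$$
This is positive when $\zeta$ is within distance $4R$ of $\xi_0-\xi_j$, $j\ne0$, because $\ell_0\ge20R$. Keeping only $j=1$, we find $\mathcal Dh\ge c>0$ in $B(0,R)$, with $c$ independent of $N$. This contradicts $h\to0$ and proves~(ii).

Finally, if $M$ is large and $N=\lceil M/M_c\rceil-1$, then $NM_c<M\le(N+1)M_c\le N(M_c+\delta_*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tube}]
Here $2\le n<d$. Put $k=d-n$, and let $\Pi$ be the orthogonal projection onto the normal space $\RR^n$.

\emph{Convergence of $K_L$.} We have
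\begin{equation}\label{gradK}
\nabla(K_Lg)(z)=\int\Pi\nabla E(Le+z-x)\,g^\sharp(x)\dd x\,.
\end{equation}
Choose a smooth map $\tau\mapsto A(\tau)\in G$, defined near $0$ in $T_e\Sigma\simeq\RR^k$, such that $A(0)={\rm id}$ and $A(\tau)e=e+\tau+O(|\tau|^2)$. Set
$$
\Theta_L(\tau,z')=A(\tau/L)(Le+z')-Le\,.
$$
Then $g^\sharp(Le+\Theta_L(\tau,z'))=g(z')$, and $\Theta_L(\tau,z')\to\tau+z'$ in $\mathcal C^1_{\rm loc}$ as $L\to\infty$.

Fix a large $\varrho$ and let $Z=\{|\tau|<\varrho\}\times B$. For large $L$, the part of the tube outside $Le+\Theta_L(Z)$ is at distance at least $\varrho/2$ from $Le$. The tube meets $B(Le,r)$ in a set of volume at most $Cr^k$ for $r\ge1$. So this part contributes at most $C\varrho^{k+1-d}\|g\|_\infty\le C\varrho^{-1}\|g\|_\infty$ to \eqref{gradK}.

On $Z$, the kernels $\nabla E(z-\Theta_L)|\det D\Theta_L|$ are bounded in $L^q(Z)$ for $1<q<d/(d-1)$. They converge to $\nabla E(z-\tau-z')$ uniformly away from the singularity. Hence they converge in $L^1(Z)$, uniformly in $z\in\overline B$. Since $\int_{\RR^k}\Pi\nabla E(\zeta-\tau)\dd\tau=\nabla E_n(\zeta)$ for $\zeta\in\RR^n\setminus\{0\}$, letting $L\to\infty$ and then $\varrho\to\infty$ shows that $K_L\to K_0$ in $\mathcal L(Y,X)$.

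The same argument, in finitely many charts, shows that $K_L$ is continuous in $L$. Thus $U$ and $f$ are defined for large $L$, they depend continuously on $L$, and $U\to w$.

\emph{Sign of $\omega$.} Multiplying the gradient of \eqref{omega} by $xf$ and integrating gives
$$
\omega\int|x|^2f=\frac{d-2}2\int f\,E\star f-\frac d{p+1}\int f^m\,.
$$
For non-negative $g\in Y$, we have $\int g^\sharp=(1+O(1/L))\,|L\Sigma|\int_Bg$, where $|L\Sigma|=L^k|\Sigma|$. Hence $|L\Sigma|^{-1}\int f^m\to\int_{\RR^n}w_+^{p+1}$. The integral $\int_{\RR^k}E(\zeta-\tau)\dd\tau$ is infinite if $n=2$ and equals $E_n(\zeta)$ if $n\ge3$. By Fatou's lemma in the coordinates $\Theta_L$, the lower limit of $|L\Sigma|^{-1}\int f\,E\star f$ is therefore infinite if $n=2$. If $n\ge3$, it is at least
$$
\int_{\RR^n}w_+^p\,E_n\star w_+^p=\frac{2n}{(n-2)(p+1)}\int_{\RR^n}w_+^{p+1}\,.
$$
This identity follows on multiplying $\nabla w=\nabla E_n\star w_+^p$ by $z\,w_+^p$. As $(d-2)n>d(n-2)$, we conclude in both cases that $\omega>0$ for large $L$.

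\emph{Range of the mass.} The mass of $f$ is continuous in $L$ and equivalent to $|L\Sigma|\int_{\RR^n}w_+^p$, so it takes every large value. By Lemma~\ref{le:ift}, $\{f>0\}$ is a bundle over $L\Sigma$ with star-shaped fibres of radius at most $2R$.
\end{proof}

\section{Proof of Theorem~\ref{th:class}}

In this section $n=d$ and $\Gamma$ is trivial. We work with normalised profiles, whose components have masses $\cM_j=(p+1)^{-d/2}M^j$. The change of scale of Lemma~\ref{le:red} turns $W$ into a positive multiple of
$$
\frac1{2d}\sum_j|\xi_j|^2+\cM_c\sum_{j<k}E(\xi_j-\xi_k)\,,
$$
and we keep the names $W$, $\mathcal C$ and $\mathcal O$ for the rescaled objects. We first show that nearly minimal masses force a profile to consist of small, well separated Lane-Emden densities.

\begin{proposition}\label{pr:comp}
Consider a sequence of normalised profiles $f=\sum_{j=1}^Nf_j$, where the $f_j$ are the restrictions of $f$ to its components and $\int f_j\to\cM_c$ for each $j$. Let $\xi_j$ be the centre of mass of $f_j$, and let $\mu_j$ be the constant such that $f^{1/p}=E\star f+|x|^2/2d-\mu_j$ on $\{f_j>0\}$. Along a subsequence, $\xi$ converges to a point of $\mathcal C$, $\e_j:=f(\xi_j)^{-1/d}\to0$, and
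\begin{equation}\label{Uj}
U_j(z):=\e_j^{d-2}\Big(E\star f+\frac{|\cdot|^2}{2d}-\mu_j\Big)(\xi_j+\e_jz)\longrightarrow w\quad\mbox{in }\mathcal C^1(\overline B)\,.
\end{equation}
Moreover, $\e_j^df_j(\xi_j+\e_jz)=(U_j)_+^p(z)\,\mathbf 1_B(z)$ for all $z\in\RR^d$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:comp}]
We omit the index of the sequence and pass to subsequences freely. In Steps 1 and 2, we replace $\xi_j$ by a maximum point $a_j$ of $f_j$ in the definitions of $\e_j$ and $U_j$. We order the components so that $\e_1\le\dots\le\e_N$. By Lemma~\ref{le:stab},
$$
g_j:=\e_j^df_j(a_j+\e_j\,\cdot)\longrightarrow w_+^p\quad\mbox{in }L^1\mbox{ and a.e.}
$$

\emph{Step 1: separation.} Fix $j$. For $k\ne j$, let $\nu_k=\e_j^df_k(a_j+\e_j\,\cdot)$, and let $\nu=\sum_{k\ne j}\nu_k$. Then
\begin{equation}\label{split}
U_j=E\star g_j+E\star\nu+\pi\,,\qquad U_j=g_j^{1/p}\ \mbox{ on }\{g_j>0\}\,,
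\end{equation}
where $\pi$ is a quadratic polynomial with leading part $\e_j^d|z|^2/2d$.

Up to an error $o(1)$ in $L^1$, the function $\nu_k$ is the mass-preserving dilate of $w_+^p$ of ratio $\e_k/\e_j$, centred at $(a_k-a_j)/\e_j$. Let $S$ be the set of those $k\ne j$ for which both the ratio and the centre stay bounded. If $k\notin S$, then $\nu_k\to0$ vaguely. If $k\in S$, let $\zeta_k$ be the limit of the centre. Then $\nu_k$ converges either vaguely to $\cM_c\delta_{\zeta_k}$, or in $L^1$ to a radial density of mass $\cM_c$ on a ball centred at $\zeta_k$. In the latter case the ball is disjoint from $B(0,R)$, because $g_j\nu_k=0$.

The masses are bounded and $E$ vanishes at infinity, so $E\star\nu$ converges in $L^1_{\rm loc}$, and we may assume that it converges a.e. By Newton's theorem, its limit in $B(0,R)$ is $\cM_c\sum_{k\in S}E(\cdot-\zeta_k)$. Also $E\star g_j\to w+\mu_*$ in $\mathcal C^1_{\rm loc}$, since $0\le g_j\le1$. For a.e.\ $z\in B(0,R)$ we eventually have $g_j(z)>0$, and \eqref{split} gives
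$$
\pi(z)\longrightarrow-\mu_*-\cM_c\sum_{k\in S}E(z-\zeta_k)\,.
$$
The limit must be a polynomial on $B(0,R)$. By analyticity it is then a polynomial on $\RR^d\setminus\{\zeta_k:k\in S\}$, which is only possible if $S=\emptyset$. Hence $\nu\to0$ vaguely, $\pi\to-\mu_*$ coefficientwise, and $\e_j\to0$. As $j$ is arbitrary,
\begin{equation}\label{sep}
\frac{|a_j-a_k|}{\e_j+\e_k}\longrightarrow\infty\qquad\mbox{for }j\ne k\,.
\end{equation}

\emph{Step 2: confinement.} We show by induction on $j$ that $U_j\to w$ in $\mathcal C^1_{\rm loc}(\RR^d)$ and that $\{g_j>0\}=\{U_j>0\}\cap B$.

For $k<j$, the support of $\nu_k$ escapes to infinity, by the induction hypothesis and \eqref{sep}. For $k>j$, we have $\nu_k\le1$ and $\nu_k\to0$ in $L^1_{\rm loc}$. Thus $E\star\nu\to0$ in $\mathcal C^1_{\rm loc}$, and $U_j\to w$ in $\mathcal C^1_{\rm loc}$ by \eqref{split}. In particular, $U_j<0$ on $\partial B$ and $\{U_j>0\}\cap B$ is connected. The connected set $\{g_j>0\}$ contains $0$ and lies in $\{U_j>0\}$, and $U_j$ vanishes on its boundary. Hence it coincides with $\{U_j>0\}\cap B$.

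It follows that $(\xi_j-a_j)/\e_j\to0$ and $\e_j^df(\xi_j)\to1$. So \eqref{sep} and the conclusions of this step remain true with the centres and scales of the statement.

\emph{Step 3: the centres.} Multiply the gradient of \eqref{norm} by $f_j$ and integrate. By \eqref{sep} and Step~2,
\begin{equation}\label{force}
\frac{\xi_j}d+\cM_c\sum_{k\ne j}\Big(\nabla E(\xi_j-\xi_k)+o(|\xi_j-\xi_k|^{1-d})\Big)=0\,.
\end{equation}
We exclude collisions as in Shub's lemma \cite{Sh71}. Suppose that $r=\min_{j\ne k}|\xi_j-\xi_k|\to0$, the minimum being attained at a pair containing the index $i$. Let $S'$ be the set of those $j$ for which $(\xi_j-\xi_i)/r$ has a finite limit $\zeta_j$. These limits are distinct, and there are at least two of them.

Multiplying \eqref{force} by $r^{d-1}$ shows that the vector $\sum_{k\in S'\setminus\{j\}}\nabla E(\zeta_j-\zeta_k)$ is the same for all $j\in S'$. Summing over $j$ shows that it is zero. Taking the scalar product with $\zeta_j$ and summing again gives $\sum_{j<k}E(\zeta_j-\zeta_k)=0$, which is absurd.

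So $r$ is bounded from below. By \eqref{force}, $\xi$ is then bounded and its limit belongs to $\mathcal C$. Applied to a sequence in $\mathcal C$, this step also proves that $\mathcal C$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:class}]
\emph{Step 1: one candidate for each configuration.} Let $\eta_j=(\cM_j-\cM_c)^{1/d}\ge0$ and $\xi\in\overline{\mathcal O}$. The unknowns are $\lambda\in(0,\infty)^N$ and $q\in X^N$. Put
\begin{gather*}
\e_j=\eta_j\lambda_j\,,\qquad U_j=U[\e_j^dq_j]\,,\qquad g_j=(U_j)_+^p\,,\\
H_j(x)=\frac{|x|^2}{2d}+\sum_{k\ne j}\int_BE(x-\xi_k-\e_kz)\,g_k(z)\dd z\,,
\end{gather*}
and consider the system
\begin{align}
&q_j(z)=\int_0^1(1-\theta)\,D^2H_j(\xi_j+\theta\e_jz)\,z\cdot z\dd\theta\,,\label{sysa}\\
&\int_0^1D\mathfrak M(\theta\e_j^dq_j)[\lambda_j^dq_j]\dd\theta=1\,.\label{sysb}
\end{align}
If $\eta_j>0$, the left-hand side of \eqref{sysb} equals $\eta_j^{-d}(\mathfrak M(\e_j^dq_j)-\cM_c)$, so \eqref{sysb} means that $\int g_j=\cM_j$. Whether or not $\eta_j$ vanishes, the derivative of this left-hand side with respect to $\lambda_j^dq_j$ is $D\mathfrak M(\e_j^dq_j)$. Hence the system and its derivative in $(\lambda,q,\xi)$ are continuous in all the variables, up to $\eta=0$.

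At $\eta=0$, the function $H_j=|x|^2/2d+\cM_c\sum_{k\ne j}E(x-\xi_k)$ does not depend on the unknowns, and $\Delta H_j(\xi_j)=1$. By Lemma~\ref{le:mass}, the solution is
\begin{equation}\label{zero}
q_j=\tfrac12D^2H_j(\xi_j)\,z\cdot z\,,\qquad\lambda_j=\gamma^{-1/d}\,.
\end{equation}
The derivative of the system in $(q,\lambda)$ at this point is block triangular and invertible. We apply the implicit function theorem with the parameter $\eta$, uniformly on the compact set $\overline{\mathcal O}$. For small $\eta$, it gives a solution which is unique in a ball of fixed radius around \eqref{zero}. This solution is $\mathcal C^1$ in $\xi$, and both it and its $\xi$-derivative are continuous in $(\xi,\eta)$. By uniqueness it is $O(d)$-equivariant.

\emph{Step 2: the reduced function.} Assume now that all $\eta_j$ are positive, and set
$$
f_\xi=\sum_jf_j\,,\qquad f_j=\e_j^{-d}g_j\big((\cdot-\xi_j)/\e_j\big)\,.
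$$
The $f_j$ have disjoint supports and star-shaped positivity sets of diameter comparable to $\eta_j$. Their masses are $\cM_j$ and their centres of mass are $\xi_j$. By Taylor's formula, \eqref{sysa} says that $\e_j^dq_j(z)$ differs from $\e_j^{d-2}H_j(\xi_j+\e_jz)$ by an affine function. So \eqref{aux} gives
\begin{equation}\label{affine}
f_\xi^{1/p}-E\star f_\xi-\frac{|x|^2}{2d}=c_j+\beta_j\cdot x\quad\mbox{on }\{f_j>0\}\,,
\end{equation}
for some $c_j\in\RR$ and $\beta_j\in\RR^d$. Multiplying the gradient of \eqref{affine} by $f_j$ and integrating, we obtain
$$
-\cM_j\beta_j=\mathcal F_j(\xi):=\int_Bg_j(z)\,\nabla H_j(\xi_j+\e_jz)\dd z\,.
$$
Thus $f_\xi$ is a normalised profile if and only if all the $\mathcal F_j(\xi)$ vanish. By Step~1, $\mathcal F_j\to\cM_c\nabla_{\xi_j}W$ in $\mathcal C^1$ as $\eta\to0$, uniformly on $\mathcal O$.

Define the $O(d)$-invariant function
$$
W_{\mathbf M}(\xi)=\frac1{\cM_c}\int\Big(\frac12f_\xi\,E\star f_\xi+\frac{|x|^2}{2d}f_\xi-\frac1mf_\xi^m\Big)\dd x\,.
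$$
Each map $\xi\mapsto f_j$ is $\mathcal C^1$ for the uniform norm, and its derivative vanishes where $f_j=0$. Since $\int f_j=\cM_j$ and $\int xf_j=\cM_j\xi_j$, it follows from \eqref{affine} that
$$
\cM_c\nabla_{\xi_j}W_{\mathbf M}=-\cM_j\beta_j=\mathcal F_j\,.
$$
This proves (ii), and shows that $f_\xi$ is a profile exactly when $\xi$ is a critical point of $W_{\mathbf M}$.

\emph{Step 3: there are no other profiles.} It remains to show that, for $\delta$ small, every profile of type $\mathbf M$ equals $f_\xi$, where its centres of mass $\xi$ lie in $\mathcal O$. Otherwise there is a sequence of counterexamples with $\eta\to0$, and we apply Proposition~\ref{pr:comp} to it. Eventually $\xi\in\mathcal O$.

Let $\e_j$ and $U_j$ be as in that proposition. Put $H_j=|x|^2/2d+\sum_{k\ne j}E\star f_k$, and define $q_j$ by \eqref{sysa}. The distance from $q_j$ to its value in \eqref{zero} tends to zero in $X$. Since $U_j(0)=1$, formula \eqref{Uj} becomes
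$$
U_j=1+K_0\big((U_j)_+^p\big)+\e_j^{d-1}\nabla H_j(\xi_j)\cdot z+\e_j^dq_j\,,\qquad\int_Bz\,(U_j)_+^p=0\,.
$$
As $U_j\to w$ and $\e_j\to0$, the uniqueness in Lemma~\ref{le:ift} gives $U_j=U[\e_j^dq_j]$. By Lemma~\ref{le:mass},
$$
\eta_j^d=\mathfrak M(\e_j^dq_j)-\cM_c=(\gamma+o(1))\,\e_j^d\,,
$$
so that $\lambda_j=\e_j/\eta_j\to\gamma^{-1/d}$. Thus $(\lambda,q)$ solves \eqref{sysa}--\eqref{sysb} and eventually lies in the ball of uniqueness of Step~1. Hence $f=f_\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:count}]
We return to the original variables.

(i) Let $\xi^*$ be non-degenerate, and let $\mathcal S$ be the affine space through $\xi^*$ normal to its orbit. Every point near the orbit can be rotated to a point of $\mathcal S$ near $\xi^*$, and nearby orbits are transversal to $\mathcal S$. So the critical orbits of $W_{\mathbf M}$ near that of $\xi^*$ are the orbits of the critical points of $W_{\mathbf M}|_{\mathcal S}$ near $\xi^*$. There is exactly one such point, because $D^2(W|_{\mathcal S})(\xi^*)$ is invertible.

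For (ii) and (iii) we recall two classical families of non-degenerate central configurations.

\emph{Simplices.} With $r_{jk}=|\xi_j-\xi_k|$ and $\bar\xi=N^{-1}\sum_j\xi_j$,
$$
W=\frac N2|\bar\xi|^2+\sum_{j<k}\Big(\frac{r_{jk}^2}{2N}+\frac{M_c\,r_{jk}^{2-d}}{(d-2)\sigma_d}\Big)\,.
$$
Near an affinely independent configuration, $\bar\xi$ and the $r_{jk}$ are independent coordinates which determine the orbit. Each term of the sum has a positive second derivative and is critical only at $\sigma_dr_{jk}^d=NM_c$. So, for $N\le d+1$, the regular simplex is the only affinely independent central configuration, and it is non-degenerate.

\emph{Collinear configurations} (Moulton and Conley, see \cite{Mo10,Pa87}). Let $N\ge2$. Every central configuration has $\bar\xi=0$. On a line through $0$, for each ordering of the points, $W$ is strictly convex and tends to infinity at the boundary. It therefore has one critical point there, which is a central configuration. This gives $N!/2$ orbits.

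Let $\xi_1<\dots<\xi_N$ be such a critical point. The Hessian is positive definite along the line. In each transverse direction it equals ${\rm id}-\mathsf L$, where
$$
(\mathsf Lv)_j=\sum_{k\ne j}\alpha_{jk}(v_j-v_k)\,,\qquad\alpha_{jk}=\frac{M_c}{\sigma_dr_{jk}^d}\,,
$$
and $\mathsf L\xi=\xi$. If $\mathsf Lv=v$, add to $v$ the least multiple of $\xi$ which makes it non-decreasing. Then $v_j=v_{j+1}$ for some $j$, and
$$
0=(\mathsf Lv)_{j+1}-(\mathsf Lv)_j=\sum_{k\ne j,j+1}(\alpha_{j+1,k}-\alpha_{jk})(v_j-v_k)\,.
$$
Each term is non-positive, and it vanishes only if $v_k=v_j$. So $v$ is constant and $v=\mathsf Lv=0$. The kernel of the Hessian thus comes from rotations only.

For $N\le3$ these two families exhaust $\mathcal C$, and $W_{\mathbf M}$ has no critical point away from $\mathcal C$. This gives (ii). For (iii), take the profile near the regular simplex. An isometry preserving it fixes the centres of its $d+1$ components, since their masses are distinct. These centres are affinely independent, so the isometry is the identity.
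\end{proof}

\section{Discussion}

The threshold $M_2$ of \cite{BL12} bounds the mass of radially non-increasing profiles, but not that of self-similar blowup in general. Without symmetry, the relevant values are the multiples of $M_c$. Profiles with $N$ components appear exactly above $NM_c$, and just above this value they are governed by the $N$-body problem.

The same profiles give exact solutions to the Euler-Poisson system
$$
\partial_t\rho+{\rm div}(\rho v)=0\,,\qquad\rho\,(\partial_tv+v\cdot\nabla v)+\nabla\rho^m=\rho\nabla(E\star\rho)\,.
$$
Indeed, since $\nabla\Phi^m-\Phi\nabla(E\star\Phi)=y\,\Phi$, the pair $\rho=s^{-d}\Phi(x/s)$, $v=s'x/s$ is a solution whenever $s''=-s^{1-d}$. For $d=3$ and $m=4/3$, the radial profiles yield the collapsing stars of Goldreich and Weber \cite{GW80}. Theorems~\ref{th:N}--\ref{th:class} yield non-spherical collapses of finite mass: the total collision of any number of stars, and the collapse of a ring.

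Two questions are not settled here. First, the classification covers profiles with $N$ components and mass close to $NM_c$, not all profiles. In particular, a profile of mass at most $2M_c$ is connected by Theorem~\ref{th:N}, but we do not know whether it must be radial. Second, we have not studied the stability of the new solutions. We expect them to be unstable, since one aggregate can collapse before the others and a thin ring can break into beads.

\end{document}
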